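# The Price of Anytime Validity in Exponential Families With Nuisance Parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** An e-process measures evidence against a null hypothesis and stays valid at every stopping time. We determine how much evidence it must give up relative to the best e-variable designed for a single sample size, when the null and the alternative are exponential families of dimensions $k$ and $d$. At a fixed sample size $n$, the optimal regret is $\frac{d-k}{2}\log n+O(1)$. We prove that anytime validity adds $(\kappa(\theta)+o(1))\log\log n$, where $\kappa(\theta)\in[0,1)$ is given by a generalized eigenvalue of two covariance matrices. One e-process attains this bound at every alternative $\theta$, with no horizon. No e-process does better, apart from a null set of alternatives and a set of sample sizes of logarithmic density zero. For independence testing, $\kappa$ is the maximal correlation. These results confirm for exponential families the iterated-logarithm order that Corenflos (2026) expects beyond a location model, give its sharp constant, and remove the $\frac k2\log n$ penalty of universal inference. Both proofs start from the ratio-of-mixtures score that Yavas (2026) uses for universal decoding.

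## I. Introduction

For a simple null hypothesis $P$, validity under optional stopping is free. The ratio $E_n$ of a mixture likelihood over a $d$-dimensional alternative $\{Q_\theta\}$ to the null likelihood is a martingale under $P$ [1]. Clarke and Barron [2] show that

$$\mathbb E_\theta[\log E_n]=nD(Q_\theta\|P)-\frac d2\log n+O(1).\tag{1}$$

By Rissanen's converse [3], the coefficient $\frac d2$ is optimal for almost every $\theta$, even among statistics designed for one sample size. Most null hypotheses, however, contain nuisance parameters, and then optional stopping can have a cost.

### A. E-Process Literature

Ramdas *et al.* [4] survey e-variables and e-processes. Grünwald *et al.* [5] and Larsson *et al.* [6] characterize the log-optimal e-variable at a fixed sample size through the reverse information projection. The optimizers at different sample sizes need not form an e-process.

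Universal inference [7] gives an e-process for a general null by dividing a mixture likelihood by the maximized null likelihood. For exponential families, Grünwald *et al.* [8] show that a comparison of covariance matrices governs the form of the optimal e-variable. Hao and Grünwald [9] find that universal inference typically falls short of the best fixed-sample e-variable by $\frac k2\log n$.

In invariant problems such as the $t$-test, Lai's martingale [10] and its generalizations [11] avoid this loss. They are valid only for stopping times of a reduced filtration [11], [12]. The adjusters of Choe and Ramdas [13] restore validity in the data filtration, at a cost of order $\log n$ when the evidence grows exponentially.

### B. Motivation and the Problem

These results leave open how closely one e-process can follow the best e-variable at all sample sizes. The closest work is by Corenflos [14]. He shows in a location model that the loss can be unbounded, with an iterated-logarithm price, and he expects a minimax regret of order $\log\log T$ up to horizon $T$ in a larger class of models.

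To our knowledge, the question has remained open for general exponential families, including contingency tables. There the covariances vary with the parameter, and no invariance reduces the problem to a single optimal stopping problem.

### C. Ratio-of-Mixtures Decoding

Our starting point is a universal decoder of Yavas [15] for Gaussian channels with unknown noise variance. Its score is a ratio of two likelihood mixtures with a common prior, so the redundancies due to the unknown variance cancel. To bound the score of a wrong message, [15, Lemma 4] changes measure to the numerator mixture. The factor that remains is the ratio of the true null likelihood to the null mixture. Doob's inequality bounds its expected maximum up to time $T$ by $O(\log T)$.

That paper does not consider e-processes, but this argument is an optional-stopping bound for a composite null. It requires the remaining factor to be a martingale, which holds in [15] because the channel outputs have the same law under both hypotheses. This fails in general. We keep the score and the change of measure, and we replace Doob's inequality by an explicit comparison martingale. The same change of measure, read in the opposite direction, gives the converse.

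### D. Contributions

1. We construct one e-process with regret at most $\frac{d-k}{2}\log n+(\kappa(\theta)+o(1))\log\log n$ at every alternative (Theorem 1).
2. We prove a Kraft-type inequality for all e-processes, which shows that $\kappa(\theta)$ cannot be lowered (Theorem 2).
3. We determine the minimax price of anytime validity on compact sets. In nested models, we characterize when it is bounded (Corollary 1).
4. We evaluate $\kappa$ for standard tests. In particular, the best e-process for independence pays the maximal correlation times $\log\log n$.

Writing an e-process as an infimum of martingales follows Ramdas *et al.* [16]. The multiscale prior is of the type used by Robbins and Siegmund [17], and iterated-logarithm lower bounds in sequential testing go back to Farrell [18].

### E. Paper Organization

Sections II and III give the notation and the problem. Section IV constructs the e-process, and Section V states the results. Sections VI and VII contain the proofs, Section VIII compares with earlier methods, and Section IX concludes. The Appendix proves three auxiliary lemmas.

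## II. Notation and Preliminaries

Logarithms are natural, $|\cdot|$ is the Euclidean norm, $x^+=\max\{x,0\}$, and $D(\cdot\|\cdot)$ is the Kullback–Leibler divergence. For a density $p$, we write $p^n=\prod_{i\le n}p(X_i)$. A set $S\subset\mathbb N$ has *logarithmic density zero* if $\sum_{n\in S,\,n\le T}\frac1n=o(\log T)$.

The positive constants $c$ and $C$ may change between lines. They may depend on the model and on fixed sets and tolerances. They never depend on $n$, on the data, on the parameter within the fixed compact set, or on the e-process under study.

In an exponential family, an expectation that is finite on an open set of natural parameters is smooth there and may be differentiated under the integral [19, Th. 2.7.1].

## III. Problem Formulation

### A. Models and Definitions

The observations $X_1,X_2,\dots$ are i.i.d. The null and the alternative are minimal exponential families with positive densities

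$$p_\lambda(x)=h_0(x)e^{\lambda^\top f(x)-A_0(\lambda)},\qquad q_\theta(x)=h_1(x)e^{\theta^\top g(x)-A_1(\theta)}\tag{2}$$

with respect to a common measure. Here $\lambda$ ranges over the natural parameter space $\Lambda\subset\mathbb R^k$, assumed open, with $k\ge1$. The parameter $\theta$ ranges over an open subset $\Theta\subset\mathbb R^d$ of the natural parameter space of the second family.

We index the null by its mean $m\in\mathcal M=\nabla A_0(\Lambda)$. We write $P_m$, $p_m$, $\lambda(m)$, and $\Sigma_0(m)$ for its law, density, natural parameter, and covariance of $f$. For every $\theta\in\Theta$, we assume that

- $f(X)$ and $\log\frac{h_1(X)}{h_0(X)}$ have finite second moments under $Q_\theta$;
- $m(\theta)\triangleq\mathbb E_\theta[f(X)]$ lies in $\mathcal M$;
- the Jacobian $\Gamma(\theta)=\mathrm{Cov}_\theta(f,g)$ of $m(\cdot)$ has rank $k$.

We call the model *nested* if $f$ is an affine function of $g$. The rank condition is then automatic. This covers linear subfamilies, and also two families with the same statistic and different carriers.

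**Definition 1 (E-variable and e-process).** An *e-variable at $n$* is a non-negative function $E_n$ of $X^n$ with $\mathbb E_{P_m}[E_n]\le1$ for all $m\in\mathcal M$. A sequence $(E_n)$ of such functions is an *e-process* if $\mathbb E_{P_m}[E_\tau]\le1$ for all $m\in\mathcal M$ and all bounded stopping times $\tau$ of the data filtration.

### B. Performance Metrics

Let $D_\star(\theta)\triangleq D(Q_\theta\|P_{m(\theta)})=\min_mD(Q_\theta\|P_m)$. The regret and the excess regret of $E_n$ are

$$R_n(\theta)\triangleq nD_\star(\theta)-\mathbb E_\theta[\log E_n],\qquad \Xi_n(\theta)\triangleq R_n(\theta)-\frac{d-k}{2}\log n.\tag{3}$$

Jensen's inequality gives $R_n(\theta)\in[0,\infty]$. For a compact $\mathcal K\subset\Theta$, let $R_n^*(\mathcal K)$ be the infimum of $\sup_{\theta\in\mathcal K}R_n(\theta)$ over all e-variables at $n$. The *price of anytime validity* up to time $T$ is

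$$\mathsf P_T(\mathcal K)\triangleq\inf_{\text{e-processes}}\ \max_{n\le T}\Big[\sup_{\theta\in\mathcal K}R_n(\theta)-R_n^*(\mathcal K)\Big]\ge0.\tag{4}$$

### C. Instance-Dependent Quantities

With $I(\theta)=\mathrm{Cov}_\theta(g)$ and $\Sigma_0=\Sigma_0(m(\theta))$, define

$$\Sigma_1(\theta)\triangleq\Gamma I^{-1}\Gamma^\top,\qquad s(\theta)\triangleq\min_{u\ne0}\frac{u^\top\Sigma_1u}{u^\top\Sigma_0u}=\min_{y\ne0}\frac{y^\top\Sigma_0^{-1}y}{y^\top\Sigma_1^{-1}y},\qquad\kappa(\theta)\triangleq(1-s(\theta))^+.\tag{5}$$

The matrix $\Sigma_1$ is the Cramér–Rao bound for estimating $m(\theta)$ within the alternative. In a nested model, $\Sigma_1=\mathrm{Cov}_\theta(f)$. The function $s$ is positive and locally Lipschitz.

## IV. Construction of the E-Process

### A. Patches

A *patch* is an open set $U$ with compact closure in $\Theta$, together with a choice $\eta(\theta)$ of $d-k$ coordinates of $\theta$. We require that $\theta\mapsto(m(\theta),\eta(\theta))$ be a diffeomorphism near $\overline U$ that maps $U$ onto a product $V\times W$ of open boxes. When $d=k$, the factor $W$ is absent.

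By the inverse function theorem, every $\theta$ lies in arbitrarily small patches. We fix patches $U_1,U_2,\dots$ that cover $\Theta$. On a patch, we identify $\theta$ with $(m,\eta)$. Let $\pi_V$ and $\pi_W$ be the uniform laws on $V$ and $W$, and let $\pi=\pi_V\otimes\pi_W$.

### B. Ratio-of-Mixtures Score

Following [15], we mix both hypotheses with the same prior:

$$\bar q_n\triangleq\int q_\theta^n\,\pi(d\theta),\qquad\bar p_n\triangleq\int p_{m(\theta)}^n\,\pi(d\theta),\qquad B_n\triangleq\frac{\bar q_n}{\bar p_n},\qquad L_n^m\triangleq\frac{p_m^n}{\bar p_n}.\tag{6}$$

Let $\bar Q=\int Q_\theta^\infty\,\pi(d\theta)$. For every non-negative function $F_n$ of $X^n$,

$$\mathbb E_{P_m}[F_n]=\mathbb E_{\bar Q}\Big[\frac{F_n}{B_n}L_n^m\Big].\tag{7}$$

Thus, $B_n$ would be an e-process if every $L_n^m$ were dominated by a $\bar Q$-martingale of mean at most one.

### C. Comparison Martingales

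Let $\omega_i\propto\frac{1}{i\log^2(i+1)}$, $i\ge1$, sum to one. Let $\nu_{m,i}$ be the uniform law on the ball of radius $2^{-i}$ around $m$, restricted to $V$ without renormalization. For each $m\in\mathcal M$, define the sub-probability measure

$$\pi_m\triangleq\frac13\Big(\pi_V+1\{m\in V\}\,\delta_m+\sum_{i\ge1}\omega_i\nu_{m,i}\Big)\otimes\pi_W,\tag{8}$$

and let $\bar q_n^{\,m}\triangleq\int q_\theta^n\,\pi_m(d\theta)$. Then $M_n^m\triangleq\bar q_n^{\,m}/\bar q_n$ is a $\bar Q$-martingale of mean at most one. The three parts of (8) serve null means that are far from, very near to, and moderately near to the estimated mean.

### D. The E-Process

We discount the score by the worst ratio of $M_n^m$ to $L_n^m$, and then combine the patches:

$$E_n^U\triangleq B_n\inf_{m\in\mathcal M}\frac{M_n^m}{L_n^m}=\inf_{m\in\mathcal M}\frac{\bar q_n^{\,m}}{p_m^n},\qquad E_n\triangleq\frac12+\sum_{j\ge1}2^{-j-1}E_n^{U_j}.\tag{9}$$

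The infimum is measurable, because the ratio is continuous in $m$ on each of $V$ and $\mathcal M\setminus V$. By (7) and optional stopping, $\mathbb E_{P_m}[E_\tau^U]\le\mathbb E_{\bar Q}[M_\tau^m]\le1$. Hence, $(E_n)$ is an e-process.

## V. Main Results

### A. Achievability

Let $\zeta_n\triangleq\log\log n+(k+2)\log\log\log n$.

**Theorem 1 (Achievability).** For every compact $\mathcal K\subset\Theta$, there is a constant $C$ such that the e-process (9) satisfies, for all $\theta\in\mathcal K$ and $n\ge16$,

$$\Xi_n(\theta)\le\kappa(\theta)\log\log n+C\sqrt{\log\log n}.\tag{10}$$

In a nested model, $\Xi_n(\theta)\le\kappa(\theta)\zeta_n+C$. In any model, $\Xi_n(\theta)\le C$ if $s>1$ on $\mathcal K$.

*Proof:* See Section VI.

### B. Converse

**Theorem 2 (Converse).** For every compact $\mathcal K\subset\Theta$ and every $\epsilon>0$, there is a constant $C$ such that every e-process satisfies

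$$\int_{\mathcal K}\sum_{n\ge3}\frac{\exp\{-\Xi_n(\theta)\}}{n(\log n)^{1-\kappa(\theta)+\epsilon}}\,d\theta\le C.\tag{11}$$

Consequently, for every e-process, almost every $\theta\in\Theta$, and every $\epsilon>0$,

$$\Xi_n(\theta)\ge(\kappa(\theta)-\epsilon)\log\log n\tag{12}$$

for all $n$ outside a set of logarithmic density zero.

**Corollary 1 (Minimax price).** Let the compact set $\mathcal K\subset\Theta$ be the closure of a nonempty open set. Then $R_n^*(\mathcal K)=\frac{d-k}{2}\log n+O(1)$ and, as $T\to\infty$,

$$\mathsf P_T(\mathcal K)=\Big(\max_{\theta\in\mathcal K}\kappa(\theta)+o(1)\Big)\log\log T.\tag{13}$$

In a nested model, $\mathsf P_T(\mathcal K)$ is bounded if and only if $\mathrm{Cov}_\theta(f)-\Sigma_0(m(\theta))$ is positive semidefinite throughout $\mathcal K$.

*Proof:* See Section VII for both statements.

The expansion of $R_n^*$ is essentially known [5], [9], and we prove it for completeness. The optimal regret decomposes as

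$$\underbrace{\frac d2\log n}_{\text{unknown alternative}}-\underbrace{\frac k2\log n}_{\text{cancellation in }B_n}+\underbrace{\kappa(\theta)\log\log n}_{\text{anytime validity}}+o(\log\log n).\tag{14}$$

To interpret the third term, consider a null mean displaced by $y/\sqrt n$ from the estimated mean. The data count against it by $\frac12y^\top\Sigma_0^{-1}y$ nats. A prior confined to alternatives with that mean loses $\frac12y^\top\Sigma_1^{-1}y$ nats. By the law of the iterated logarithm, a stopping time can wait until this loss is about $\log\log n$. In the worst direction, only the fraction $s(\theta)$ of the loss is recovered.

### C. Examples

Let $\rho(X;Y)$ denote the Hirschfeld–Gebelein–Rényi maximal correlation [20]. All models below are nested, and the tables have positive cell probabilities.

| Testing problem | $d-k$ | $\kappa$ |
|---|---|---|
| Independence in an $a\times b$ table | $(a-1)(b-1)$ | $\rho(X;Y)$ |
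| Conditional independence in $l$ strata | $l(a-1)(b-1)$ | largest $\rho$ over the strata |
| $t$-test: $\mathcal N(0,\sigma^2)$ against $\mathcal N(\mu,\sigma^2)$ | $1$ | $\big(\frac{\mu^2}{\mu^2+\sigma^2}\big)^2$ |
| Equal means of two independent Bernoulli variables, with average $\bar\mu$ | $1$ | $\frac{(\mu_1-\mu_2)^2}{4\bar\mu(1-\bar\mu)}$ |
| Equal means of two independent Poisson, or exponential, variables | $1$ | $0$ |
| $\mathcal N(m,1)$ against $\mathcal N(m,\sigma^2)$, with $\sigma^2$ fixed | $0$ | $(1-\sigma^2)^+$ |

For independence, $u^\top f$ ranges over sums $\varphi(X)+\psi(Y)$, and $P_{m(\theta)}$ is the product of the marginals. Hence,

$$s=\min_{\varphi,\psi}\frac{\mathrm{Var}(\varphi(X)+\psi(Y))}{\mathrm{Var}\,\varphi(X)+\mathrm{Var}\,\psi(Y)}=1-\rho(X;Y).$$

The optimal expected evidence is therefore

$$nI(X;Y)-\frac{(a-1)(b-1)}{2}\log n-(\rho(X;Y)+o(1))\log\log n.\tag{15}$$

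With strata, the variance of the conditional mean is the same under both laws, so the minimum is attained within one stratum. The other rows compare two scalar variances. For the $t$-test, $f=x^2$, $m=\mu^2+\sigma^2$, $\Sigma_0=2m^2$, and $\Sigma_1=2m^2-2\mu^4$. Thus, no e-process in the data filtration matches Lai's martingale up to a constant on an open set of alternatives. The last row is a location model of the kind studied in [14], and we claim no novelty for it.

## VI. Proof of the Achievability Result

Let $\bar f_n$ and $\bar g_n$ be the sample means of $f$ and $g$. Define

$$\Delta_n=\sqrt n(\bar g_n-\mathbb E_\theta[g]),\qquad\Delta_n'=\sqrt n(\bar f_n-m(\theta)).$$

Let $\hat\theta_n$ solve $\nabla A_1(\hat\theta_n)=\bar g_n$. Every event involving $\hat\theta_n$ includes its existence. Set $\hat m_n=m(\hat\theta_n)$ and $Z_n=\sqrt n(\bar f_n-\hat m_n)$. In a nested model, $Z_n=0$. From (2),

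$$\log\frac{q_{\theta'}^n}{q_\theta^n}=\sqrt n(\theta'-\theta)^\top\Delta_n-nD(Q_\theta\|Q_{\theta'}),\tag{16}$$

$$\log\frac{p_m^n}{p_{m'}^n}=n(\lambda(m)-\lambda(m'))^\top(\bar f_n-m')-nD(P_{m'}\|P_m).\tag{17}$$

### A. Supporting Lemmas

**Lemma 1 (Mixture likelihoods).** Fix a patch $U$ and a compact $\mathcal K\subset U$. For all large $n$, all $\theta\in\mathcal K$, and every data sequence,

$$\Big|\log\frac{\bar q_n}{q_\theta^n}+\frac d2\log n\Big|\le C(1+|\Delta_n|^2),\qquad\Big|\log\frac{\bar p_n}{p_{m(\theta)}^n}+\frac k2\log n\Big|\le C(1+|\Delta_n'|^2).\tag{18}$$

Hence, $\mathbb E_\theta[\log B_n]=nD_\star(\theta)-\frac{d-k}{2}\log n+O(1)$ uniformly on $\mathcal K$.

**Lemma 2 (Null likelihood).** Fix a compact $\mathcal K\subset\Theta$. There is $c_0>0$ such that the following holds for all large $n$ whenever $\hat\theta_n\in\mathcal K$. Let $m\in\mathcal M$ and $y=\sqrt n(m-\hat m_n)$. If $|m-\hat m_n|\le n^{-1/3}$, then

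$$\Big|\log\frac{p_{\hat m_n}^n}{p_m^n}-\frac12y^\top\Sigma_0(\hat m_n)^{-1}y\Big|\le C(1+|y||Z_n|).\tag{19}$$

If $|m-\hat m_n|>n^{-1/3}$ and $|Z_n|\le c_0\sqrt n$, then

$$\log\frac{p_{\hat m_n}^n}{p_m^n}\ge cn^{1/3}-C|Z_n|^2.\tag{20}$$

*Proof:* See Appendices A and B.

### B. Pathwise Bound

**Lemma 3 (Pathwise evidence).** Fix a patch $U$ and a compact $\mathcal K\subset U$. For all large $n$ and every data sequence with $\hat\theta_n\in\mathcal K$ and $|Z_n|\le c_0\sqrt n$,

$$\log E_n^U\ge\log\frac{q_{\hat\theta_n}^n}{p_{\hat m_n}^n}-\frac{d-k}{2}\log n-\max_{0\le\zeta\le\zeta_n}\Big\{(1-s(\hat\theta_n))\zeta+C|Z_n|\sqrt\zeta\Big\}-C(1+|Z_n|^2).\tag{21}$$

*Proof:* We drop the index $n$ from $\hat\theta_n=(\hat m,\hat\eta)$ and $Z_n$, and we evaluate $s$, $\Sigma_0$, and $\Sigma_1$ at $\hat\theta$. Define

$$J(m)\triangleq\log\Big(n^{\frac{d-k}{2}}\int e^{-nD(Q_{\hat\theta}\|Q_\theta)}\,\pi_m(d\theta)\Big),\qquad\Psi(m)\triangleq\log\frac{p_{\hat m}^n}{p_m^n}+J(m).$$

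By (9) and by (16) centered at $\hat\theta$, the quantity $\log E_n^U$ equals the first two terms on the right of (21) plus $\inf_m\Psi(m)$. Let

$$\mathcal N=\{(m',\eta):|m'-\hat m|\le n^{-1/2},\ |\eta-\hat\eta|\le n^{-1/2}\}.$$

For large $n$, this set lies in the patch, and $nD(Q_{\hat\theta}\|Q_\theta)\le C$ on it.

*1) Distant null means.* Suppose $|m-\hat m|>n^{-1/3}$. Integrating the first part of (8) over $\mathcal N$ gives $J(m)\ge-\frac k2\log n-C$. With (20), this yields $\Psi(m)\ge-C(1+|Z|^2)$.

In the remaining steps, $|m-\hat m|\le n^{-1/3}$, so $m\in V$. Put $y=\sqrt n(m-\hat m)$ and $\zeta=\frac12y^\top\Sigma_1^{-1}y$. Then $|y|\le C\sqrt\zeta$.

*2) The point mass.* Let $G$ be the Fisher information at $\hat\theta$ in the coordinates $(m,\eta)$. The $m$-block of $G^{-1}$ is $\Gamma I^{-1}\Gamma^\top=\Sigma_1$. Completing the square in $\eta$ gives a point $\eta^*$ with $|\eta^*-\hat\eta|\le Cn^{-1/3}$ such that, for $|\eta-\eta^*|\le n^{-1/2}$,

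$$nD(Q_{\hat\theta}\|Q_{(m,\eta)})=\zeta+\frac n2(\eta-\eta^*)^\top G_{\eta\eta}(\eta-\eta^*)+O(1)\le\zeta+C.$$

The cubic Taylor remainder is $O(1)$ because all displacements are $O(n^{-1/3})$. Integrating the second part of (8) over these $\eta$ gives

$$J(m)\ge-\zeta-C.\tag{22}$$

*3) The multiscale part.* Let $i$ be the largest integer with $2^{-i}\ge(1+|y|)/\sqrt n$. Then $1\le i\le\frac12\log_2n$, and the ball of radius $2^{-i}$ around $m$ contains the $m$-projection of $\mathcal N$. Hence,

$$(\nu_{m,i}\otimes\pi_W)(\mathcal N)\ge c(1+|y|)^{-k}n^{-\frac{d-k}{2}},$$

and

$$J(m)\ge\log\omega_i-k\log(1+|y|)-C\ge-\log\log n-2\log\log\log n-\frac k2\log(1+\zeta)-C.\tag{23}$$

*4) Combination.* Let $s_0=\min_{\mathcal K}s>0$, $\zeta'=\min\{\zeta,\zeta_n\}$, and $\zeta''=\zeta-\zeta'$. For $\zeta\ge\zeta_n$ and large $n$, concavity gives

$$\frac k2\log(1+\zeta)\le\frac k2\log(1+\zeta_n)+\frac{k\zeta''}{2(1+\zeta_n)}\le k\log\log\log n+\frac{s_0}{2}\zeta''.$$

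Using (22) for $\zeta\le\zeta_n$ and (23) otherwise, we obtain $J(m)\ge-\zeta'-\frac{s_0}{2}\zeta''-C$. By (5), $\frac12y^\top\Sigma_0^{-1}y\ge s\zeta$. Therefore, (19) gives

$$\Psi(m)\ge-(1-s)\zeta'-C|Z|\sqrt{\zeta'}+\Big(\frac{s_0}{2}\zeta''-C|Z|\sqrt{\zeta''}\Big)-C.$$

The term in parentheses is at least $-C|Z|^2$, which proves (21). ∎

### C. Proof of Theorem 1

A compact set is a finite union of compact subsets of patches. We may therefore assume that $\mathcal K$ lies in the interior of a compact set $\mathcal K'\subset U_j$. Since $E_n\ge\frac12$, we may also assume that $n$ is large.

Fix $\theta\in\mathcal K$, and let $\mathcal G=\{\hat\theta_n\in\mathcal K',\ |Z_n|\le c_0\sqrt n\}$, with $c_0$ chosen for $\mathcal K'$. This event holds whenever $|\Delta_n|+|\Delta_n'|\le c\sqrt n$. Chebyshev's inequality thus gives $Q_\theta(\mathcal G^c)\le C/n$. On $\mathcal G$,

$$|\hat\theta_n-\theta|\le\frac{C|\Delta_n|}{\sqrt n},\qquad|Z_n|\le C(|\Delta_n|+|\Delta_n'|).\tag{24}$$

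Let $\ell_n=\log(q_\theta^n/p_{m(\theta)}^n)$. Since $\hat\theta_n$ maximizes the likelihood, (17) and (24) give, on $\mathcal G$,

$$\log\frac{q_{\hat\theta_n}^n}{p_{\hat m_n}^n}\ge\ell_n-C|\Delta_n||\Delta_n'|.$$

The variable $\ell_n$ has mean $nD_\star(\theta)$ and variance at most $Cn$. By the Cauchy–Schwarz inequality,

$$\mathbb E_\theta[\ell_n1_{\mathcal G}]\ge nD_\star(\theta)\,Q_\theta(\mathcal G)-\sqrt{Cn\,Q_\theta(\mathcal G^c)}\ge nD_\star(\theta)-C.$$

We use $E_n\ge2^{-j-1}E_n^{U_j}$ and Lemma 3 on $\mathcal G$, and $E_n\ge\frac12$ on its complement. The variables $\Delta_n$ and $\Delta_n'$ have bounded second moments, so

$$\Xi_n(\theta)\le\mathbb E_\theta\Big[1_{\mathcal G}\max_{0\le\zeta\le\zeta_n}\big\{(1-s(\hat\theta_n))\zeta+C|Z_n|\sqrt\zeta\big\}\Big]+C.\tag{25}$$

The maximum is at most $\kappa(\hat\theta_n)\zeta_n+C|Z_n|\sqrt{\zeta_n}$. By (24), $\mathbb E_\theta[1_{\mathcal G}\kappa(\hat\theta_n)]\le\kappa(\theta)+C/\sqrt n$. This proves (10), and it proves the nested bound because $Z_n=0$ there. If $s>1$ on $\mathcal K$, choose $\mathcal K'$ so that $s\ge1+c$ on it. The maximum in (25) is then at most $C|Z_n|^2$. ∎

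## VII. Proof of the Converse Results

We assign a stopping time to each null mean. These stopping times divide the null prior among the sample sizes, and each sample size receives a substantial posterior mass. The change of measure (7) then limits the sum of the ratios $E_n/B_n$.

Fix an arbitrary e-process $(E_n)$, a point $\theta^\circ\in\Theta$, and $\epsilon\in(0,\frac1{16})$. Write $s^\circ=s(\theta^\circ)$ and $r_n=\sqrt{\log\log n}$. With the matrices evaluated at $\theta^\circ$, choose $v$ such that $v^\top\Sigma_1^{-1}v=2$ and $v^\top\Sigma_0^{-1}v=2s^\circ$. Let $w=\frac12\Sigma_1^{-1}v$, so that $w^\top v=1$ and $w^\top\Sigma_1w=\frac12$.

Take a patch $U\ni\theta^\circ$ so small that, for all $\theta\in U$,

$$w^\top\Sigma_1(\theta)w\le\frac{1+\epsilon}{2},\qquad v^\top\Sigma_0(m(\theta))^{-1}v\le2(s^\circ+\epsilon),\qquad|\kappa(\theta)-\kappa(\theta^\circ)|\le\epsilon.\tag{26}$$

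Let $\mathcal K^\circ\subset U$ be a compact neighborhood of $\theta^\circ$.

### A. Stopping Times

Fix $\gamma>2$ with $4(2/\gamma)^{1/4}<\epsilon$, and fix a large integer $n_0$. For $\beta\in[n_0,\gamma n_0)$, let $\mathcal T_\beta=\{\lfloor\beta\gamma^j\rfloor:j\ge0\}$. Consecutive elements of $\mathcal T_\beta$ have ratio at least $\gamma/2$. For $m\in V$, define

$$\tau_m\triangleq\inf\big\{n\in\mathcal T_\beta:\ \hat\theta_n\in U,\ \sqrt n\,w^\top(m-\hat m_n)\ge(1+3\epsilon)r_n\big\},\tag{27}$$

$$\Pi_n\triangleq\int_V1\{\tau_m=n\}\,L_n^m\,\pi_V(dm).\tag{28}$$

Thus, $\Pi_n$ is the null posterior probability of the means that stop at time $n$.

Applying Definition 1 to $\min\{\tau_m,T\}$ and letting $T\to\infty$ gives $\sum_n\mathbb E_{P_m}[E_n1\{\tau_m=n\}]\le1$. We apply (7) and integrate over $\pi_V$. Doing the same at a deterministic time gives

$$\sum_{n\in\mathcal T_\beta}\mathbb E_{\bar Q}\Big[\frac{E_n}{B_n}\Pi_n\Big]\le1,\qquad\mathbb E_{\bar Q}\Big[\frac{E_n}{B_n}\Big]\le1.\tag{29}$$

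### B. Posterior Mass

**Lemma 4 (Moderate deviations).** For large $n$ and all $\theta\in\mathcal K^\circ$, the event

$$\mathcal D_n\triangleq\big\{|\Delta_n|\le n^{1/6},\ \sqrt n\,|w^\top(\hat m_n-m(\theta))|\le(1+2\epsilon)r_n\big\}$$

satisfies $Q_\theta(\mathcal D_n^c)\le C(\log n)^{-1-3\epsilon}$. On $\mathcal D_n$, we have $|\hat\theta_n-\theta|\le Cn^{-1/3}$.

*Proof:* See Appendix C.

**Lemma 5 (Posterior mass).** Suppose $s^\circ<1$. If $n_0$ is large enough, then for all $\beta$, all $n\in\mathcal T_\beta$, and all $\theta\in\mathcal K^\circ$,

$$Q_\theta\big(\Pi_n\ge(\log n)^{-s^\circ-12\epsilon}\big)\ge1-\epsilon.\tag{30}$$

*Proof:* Let $\mathcal A$ be the event that $|Z_n|^2\le r_n$ and that $\mathcal D_{n'}$ holds for every $n'\in\mathcal T_\beta$ with $n'\le n$. By Lemma 4, the bound (24), and Markov's inequality,

$$Q_\theta(\mathcal A^c)\le\frac{C}{r_{n_0}}+C\sum_{j\ge0}\big(\log\lfloor n_0\gamma^j\rfloor\big)^{-1-3\epsilon}\le\epsilon$$

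for large $n_0$. On $\mathcal A$, all these estimates $\hat\theta_{n'}$ lie in a fixed compact subset of $U$. Consider the ball

$$\mathcal C\triangleq\big\{m:\ |\sqrt n(m-\hat m_n)-(1+4\epsilon)r_nv|\le1\big\},$$

which lies in $V$ when $n_0$ is large.

We first show that $\tau_m=n$ for every $m\in\mathcal C$. Since $w^\top v=1$,

$$(1+3\epsilon)r_n\le\sqrt n\,w^\top(m-\hat m_n)\le2r_n,$$

so $\tau_m\le n$. For an earlier $n'\in\mathcal T_\beta$, write

$$m-\hat m_{n'}=(m-\hat m_n)+(\hat m_n-m(\theta))+(m(\theta)-\hat m_{n'}).$$

The sequence $r_nn^{-1/4}$ decreases for $n\ge n_0$. Hence,

$$\sqrt{n'}\,w^\top(m-\hat m_{n'})\le4\sqrt{\frac{n'}{n}}\,r_n+(1+2\epsilon)r_{n'}\le\Big(4\Big(\frac2\gamma\Big)^{1/4}+1+2\epsilon\Big)r_{n'}<(1+3\epsilon)r_{n'}.$$

Thus, $\tau_m$ does not stop before $n$.

We next bound the posterior mass of $\mathcal C$. Its prior mass is at least $cn^{-k/2}$. Lemma 1, applied at $\hat\theta_n$, gives

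$$\bar p_n\le n^{-k/2}\,p_{\hat m_n}^n\exp\{C(1+|Z_n|^2)\}.$$

For $m\in\mathcal C$, the bounds (19) and (26) give

$$\log\frac{p_m^n}{p_{\hat m_n}^n}\ge-(s^\circ+\epsilon)(1+4\epsilon)^2r_n^2-Cr_n^{3/2}.$$

The powers of $n$ cancel. Since $s^\circ<1$ and $\epsilon<\frac1{16}$, we have $(s^\circ+\epsilon)(1+4\epsilon)^2\le s^\circ+11\epsilon$. Therefore, $\log\Pi_n\ge-(s^\circ+12\epsilon)r_n^2$ on $\mathcal A$ for large $n_0$. ∎

### C. Proof of Theorem 2

For $n\in\mathcal T_\beta$, define

$$Y_n\triangleq\frac{E_n}{B_n}\big(\Pi_n+(\log n)^{-1-\epsilon}\big).$$

By (29) and the geometric growth of $\mathcal T_\beta$,

$$\sum_{n\in\mathcal T_\beta}\mathbb E_{\bar Q}[Y_n]\le C.\tag{31}$$

For $\theta\in\mathcal K^\circ$, we have

$$\mathbb E_\theta\big[\log\big(\Pi_n+(\log n)^{-1-\epsilon}\big)\big]\ge-(1-\kappa(\theta^\circ)+14\epsilon)\,r_n^2.\tag{32}$$

If $s^\circ\ge1$, this follows by dropping $\Pi_n$. If $s^\circ<1$, the logarithm is at least $-(s^\circ+12\epsilon)r_n^2$ on the event in (30). On the complement, which has probability at most $\epsilon$, it is at least $-(1+\epsilon)r_n^2$.

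Lemma 1 gives $\mathbb E_\theta[\log(E_n/B_n)]\ge-\Xi_n(\theta)-C$. Jensen's inequality, (32), and (26) now yield

$$\mathbb E_\theta[Y_n]\ge c\,F_n(\theta),\qquad F_n(\theta)\triangleq\frac{\exp\{-\Xi_n(\theta)\}}{(\log n)^{1-\kappa(\theta)+15\epsilon}}.$$

The density of $\pi$ is bounded below on $\mathcal K^\circ$. So (31) gives $\int_{\mathcal K^\circ}\sum_{n\in\mathcal T_\beta}F_n(\theta)\,d\theta\le C$, uniformly in $\beta$. We integrate this bound against $d\beta/\beta$ and use

$$\int_{n_0}^{\gamma n_0}\sum_{n\in\mathcal T_\beta}F_n\,\frac{d\beta}{\beta}=\int_{n_0}^\infty F_{\lfloor x\rfloor}\,\frac{dx}{x}\ge\sum_{n\ge n_0}\frac{F_n}{2n}.$$

The terms with $3\le n<n_0$ are bounded because $R_n\ge0$. This proves (11) on $\mathcal K^\circ$ with $15\epsilon$ in place of $\epsilon$. Rescaling $\epsilon$ and taking a finite cover proves (11) on $\mathcal K$.

For almost every $\theta$, the series in (11) is then finite for every $\epsilon>0$. Let $S$ be the set of $n\ge3$ that violate (12). The series with $\epsilon/2$ shows that

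$$\sum_{n\in S}\frac{1}{n(\log n)^{1-\epsilon/2}}<\infty.$$

Taking $\epsilon<1$ without loss of generality, we conclude that $\sum_{n\in S,\,n\le T}\frac1n=O((\log T)^{1-\epsilon/2})$. ∎

### D. Proof of Corollary 1

The second bound in (29) holds for every e-variable at $n$. With Lemma 1 and Jensen's inequality, it gives $\int e^{-\Xi_n(\theta)}d\theta\le C$ over a small ball in $\mathcal K$. Thus, $R_n^*(\mathcal K)\ge\frac{d-k}{2}\log n-C$.

For the reverse bound, fix $n$ and let $i_n=\lfloor\frac12\log_2n\rfloor$. In (8), use the weights $\omega_i=2^{i-i_n-1}$ for $1\le i\le i_n$ and zero otherwise. Then (9) is still an e-variable at $n$. The first inequality in (23) becomes $J(m)\ge-(k+1)\log(1+|y|)-C$. Together with (19) and step 1 of Lemma 3, this gives $\Psi(m)\ge-C(1+|Z_n|^2)$ for all $m$. The argument of Section VI-C then gives $\Xi_n\le C$ on $\mathcal K$.

Let $\bar\kappa=\max_{\mathcal K}\kappa$. Theorem 1 gives the upper bound in (13). It also gives boundedness in a nested model with $\bar\kappa=0$, which is the stated matrix condition.

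Now suppose that $\bar\kappa>0$, and fix $\epsilon<\bar\kappa/2$. The set $\mathcal K$ contains a ball on which $\kappa\ge\bar\kappa-\epsilon$. If an e-process has $\Xi_n\le x$ on $\mathcal K$ for all $n\le T$, then (11) on this ball gives

$$e^{-x}\sum_{3\le n\le T}\frac{1}{n(\log n)^{1-\bar\kappa+2\epsilon}}\le C.$$

Hence, $x\ge(\bar\kappa-2\epsilon)\log\log T-C$ for large $T$. Letting $\epsilon\downarrow0$ proves (13). ∎

## VIII. Comparison With Universal Inference and Doob's Bound

Universal inference with the mixture $\bar q_n$ uses the statistic $\bar q_n/\sup_mp_m^n\le\bar q_n/p_{m(\theta)}^n$. By Lemma 1, its excess regret is at least $\frac k2\log n-C$. Theorem 1 reduces this to at most $(\kappa(\theta)+o(1))\log\log n$, and $\kappa<1$ regardless of the number of nuisance parameters. For an $a\times b$ table, the term $\frac{a+b-2}{2}\log n$ becomes $\rho(X;Y)\log\log n$.

The decoding problem in [15] with one channel is a non-nested instance of (2). The observation is a pair $(X,Y)$ with $X\sim\mathcal N(0,1)$. Under the null, $Y$ is a centered Gaussian variable independent of $X$. Under the alternative, $Y-X\sim\mathcal N(0,\sigma^2)$ is independent of $X$. With $f=y^2$ and $g=(y-x)^2$, we find

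$$\Sigma_0=2(1+\sigma^2)^2,\qquad\Sigma_1=2\sigma^4,\qquad\kappa=1-\frac{\sigma^4}{(1+\sigma^2)^2}.\tag{33}$$

For null variances in the design interval, the proof of [15, Lemma 4] shows that the ratio of mixtures becomes an e-process up to time $T$ after division by $O(\log T)$. This corresponds to the coefficient one for $\log\log T$, and Theorem 1 lowers it to (33). The proof of Theorem 2 uses only null means near $m(\theta)$, so it also applies to that restricted null. The normalizing factor therefore cannot be smaller than $(\log T)^{\kappa-o(1)}$ for any $\sigma^2$ inside the interval.

## IX. Conclusion

In exponential families with nuisance parameters, anytime validity costs $\kappa(\theta)\log\log n$ nats beyond the fixed-sample optimum, to leading order. In nested models, the cost is bounded exactly when every linear combination of the null statistic is at least as variable under the alternative as under the closest null.

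Three questions remain. We have not matched the terms below $\log\log n$. Our constants are uniform only on compact sets, so sparse tables are not covered. We have also not treated curved nulls or dependent alternatives, such as the Markov alternatives used to test exchangeability [21].

## Appendix: Proofs of the Auxiliary Lemmas

### A. Proof of Lemma 1

On $\overline U$, compactness and $I(\theta)\succ0$ give

$$c|\theta'-\theta|^2\le D(Q_\theta\|Q_{\theta'})\le C|\theta'-\theta|^2.$$

The density of $\pi$ is bounded above and below on $U$. Substituting $u=\sqrt n(\theta'-\theta)$ in (16) gives

$$\frac{\bar q_n}{q_\theta^n}\le Cn^{-d/2}\int_{\mathbb R^d}e^{|u||\Delta_n|-c|u|^2}\,du\le n^{-d/2}e^{C(1+|\Delta_n|^2)}.$$

Restricting the mixture to $|u|\le1$ gives $\bar q_n/q_\theta^n\ge n^{-d/2}e^{-|\Delta_n|-C}$. The same steps with (17) on $\overline V$, where $\lambda(\cdot)$ is Lipschitz, prove the second bound in (18). Taking expectations proves the last claim. ∎

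### B. Proof of Lemma 2

Use (17) with $m'=\hat m_n$, and let $u=\lambda(m)-\lambda(\hat m_n)$. The linear term has magnitude at most $\sqrt n|u||Z_n|$.

If $|m-\hat m_n|\le n^{-1/3}$, then $\sqrt n|u|\le C|y|$, and Taylor's theorem gives

$$nD(P_{\hat m_n}\|P_m)=\frac12y^\top\Sigma_0(\hat m_n)^{-1}y+O(1).$$

This proves (19).

The divergence is convex in $u$, and its value and gradient vanish at $u=0$. Its Hessian is bounded below on a ball $|u|\le u_0$, uniformly over $\hat\theta_n\in\mathcal K$. The divergence is therefore at least $c_1|u|\min\{|u|,u_0\}$ for some $c_1>0$.

Set $c_0=c_1u_0/2$. Considering $|u|\le u_0$ and $|u|>u_0$ separately, we obtain, for $|Z_n|\le c_0\sqrt n$,

$$\log\frac{p_{\hat m_n}^n}{p_m^n}\ge\frac{c_1}{2}\,n|u|\min\{|u|,u_0\}-\frac{|Z_n|^2}{2c_1}.$$

If $|m-\hat m_n|>n^{-1/3}$, then $|u|\ge cn^{-1/3}$, because the mean map is locally Lipschitz. This proves (20). ∎

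### C. Proof of Lemma 4

Under $Q_\theta$, the cumulant generating function of $g-\mathbb E_\theta[g]$ at $u$ equals $\frac12u^\top I(\theta)u+O(|u|^3)$ near zero, uniformly on $\mathcal K^\circ$. The Chernoff bound, applied to each coordinate, gives

$$Q_\theta(|\Delta_n|>n^{1/6})\le Ce^{-cn^{1/3}}.$$

On the complementary event, $\hat\theta_n$ exists and $|\hat\theta_n-\theta|\le Cn^{-1/3}$. Taylor's theorem then gives

$$\sqrt n\,w^\top(\hat m_n-m(\theta))=\xi^\top\Delta_n+O(n^{-1/6}),\qquad\xi=I(\theta)^{-1}\Gamma(\theta)^\top w.$$

By (26), $\xi^\top I(\theta)\xi=w^\top\Sigma_1(\theta)w\le\frac{1+\epsilon}{2}$. The Chernoff bound at $u=\pm\frac{2x}{(1+\epsilon)\sqrt n}\,\xi$ gives, for $0\le x\le n^{1/6}$,

$$Q_\theta(|\xi^\top\Delta_n|\ge x)\le C\exp\Big\{-\frac{x^2}{1+\epsilon}\Big\}.$$

Take $x=(1+2\epsilon)r_n-Cn^{-1/6}$. The claim follows because $(1+2\epsilon)^2\ge(1+\epsilon)(1+3\epsilon)$. ∎
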